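\documentclass[11pt]{amsart}
\usepackage{enumerate,amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\srep}{srep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\title[A short proof of the Kinser--Lanini--Rajchgot theorem]{Symmetric quivers and symmetric varieties: a short proof of the Kinser--Lanini--Rajchgot theorem}
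\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 14M12, 14M27, 14C15}
\keywords{Symmetric quiver, symmetric variety, Zelevinsky map, orbit closure, equivariant K-theory}

\begin{document}

\begin{abstract}
Kinser, Lanini, and Rajchgot related the containments, singularities, and equivariant classes of symmetric type $A$ quiver orbit closures to those of parabolic orbit closures in $GL(n)/O(n)$ and $GL(n)/Sp(n)$. We give a short, self-contained proof of their theorem which treats all orientations at once. The main step recovers a symmetric representation from a flag and a bilinear form by taking subquotients. No classification of orbits or of their degenerations is used. We also remove the Cohen-Macaulay hypothesis from the $K$-theory statement, and show that in the orthogonal case the Chow group statement holds with $2$ inverted but fails over $\ZZ$.
\end{abstract}

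\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Context and motivation}
The ground field $\kk$ is algebraically closed, with $\operatorname{char}\kk\neq 2$. Varieties are reduced but may be reducible.

Orbit closures of ordinary type $A$ quivers have the same singularities as Schubert varieties \cite{BZ02}. An explicit comparison is provided by the Zelevinsky map. It was constructed for equioriented quivers in \cite{Zel85,LM98}, for bipartite quivers by Kinser and Rajchgot \cite{KR15}, and for all orientations by Xu and Zhang \cite{XZ}. Kinser, Lanini, and Rajchgot \cite{KLR} found the analogue for the symmetric quivers of Derksen and Weyman \cite{DW02}. There the flag variety is replaced by $GL(n)/O(n)$ or $GL(n)/Sp(n)$.

Their proof, the only one we know, has four stages.
\begin{enumerate}[(a)]
\item The quiver is made bipartite by a homogeneous fiber bundle construction, with two cases according to the parity of the number of vertices.
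\item Orbits on both sides are described by rank conditions, which are then matched. This uses \cite{DW02,KR15} for the quiver and \cite{RS90,MP20} for the symmetric variety.
\item Certain Mars-Springer varieties \cite{MS98} are shown to be irreducible. In the orthogonal case this rests on the degeneration theorems of Abeasis and Del Fra \cite{AdF85} and of Boos and Cerulli Irelli \cite{BC21}.
\item Equivariant classes are followed through a chain of restriction maps, with a Cohen-Macaulay hypothesis to make Tor sheaves vanish.
\end{enumerate}
The purpose of this paper is to replace these stages by a direct argument. Beyond linear algebra, we need only basic properties of smooth morphisms and of equivariant $K$-theory and Chow groups.

\subsection{Summary of results}
Let $Q^\epsilon$ be a symmetric type $A$ quiver with sign $\epsilon=\pm1$, and let $\bd$ be a symmetric dimension vector. The base change group $G(\bd)$, with diagonal maximal torus $T(\bd)$, acts on the symmetric representation space $\srep_Q^\epsilon(\bd)$; see \S\ref{sec:srep}. We prove \cite[Theorem~1.1]{KLR} in the following form.

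\begin{theorem}\label{thm:main}
Let $n=\sum_i\bd(i)$ and $G=GL(n)$, with diagonal torus $T$. Let $K=O(n)$ if $\epsilon=1$ and $K=Sp(n)$ if $\epsilon=-1$. Then $G$ has a parabolic subgroup $P\supseteq T$ with the following properties.
\begin{enumerate}[(i)]
\item Each $G(\bd)$-orbit closure $\sO\subseteq\srep_Q^\epsilon(\bd)$ determines a $P$-orbit closure $\sO^\dagger\subseteq G/K$, and $\sO_1\subseteq\sO_2$ if and only if $\sO_1^\dagger\subseteq\sO_2^\dagger$. In particular $\sO\mapsto\sO^\dagger$ is injective and order preserving.
\item For the smooth affine variety $X=P$, there is a smooth morphism
\[
\varphi\colon X\times\srep_Q^\epsilon(\bd)\to\srep_Q^\epsilon(\bd)^\dagger\subseteq G/K
\]
whose restriction to each $X\times\sO$ is a smooth morphism to $\sO^\dagger$. Hence every singularity of $\sO$ is smoothly equivalent to one of $\sO^\dagger$.
\item Some group homomorphism $K_T(G/K)\to K_{T(\bd)}(\srep_Q^\epsilon(\bd))$ takes $[\mathcal{O}_{\sO^\dagger}]$ to $[\mathcal{O}_{\sO}]$ for every $\sO$.
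\item Some group homomorphism $A_T(G/K)\to A_{T(\bd)}(\srep_Q^\epsilon(\bd))$ takes $[\sO^\dagger]$ to $[\sO]$ for every $\sO$. Here the Chow groups have coefficients in $\ZZ$ if $\epsilon=-1$, and in $\ZZ[\frac12]$ if $\epsilon=1$.
\end{enumerate}
\end{theorem}

In \cite{KLR}, part (iii) is stated only for Cohen-Macaulay $\sO^\dagger$, and no coefficient ring is named in part (iv). Inverting $2$ when $\epsilon=1$ is unavoidable: Proposition~\ref{prop:two} shows that the integral statement is false, however $n$, $P$, and the map $\sO\mapsto\sO^\dagger$ are chosen.

The proof has three steps. In Section~\ref{sec:zmap} we enlarge $\srep_Q^\epsilon(\bd)$ to a vector space $N$ of self-adjoint operators, and map $N$ to $G/K$ by
\[
\zeta(V)=(1-V_+)(1-V_-)^{-1},
\]
where $V_+$ and $V_-$ are the rightward and leftward parts of $V$. One tangent space computation shows that the resulting map $\mu\colon P\times N\to G/K$ is smooth. In Section~\ref{sec:orbits} we recover a symmetric representation $V$ from $\zeta(V)$ in a $P$-invariant way. In Section~\ref{sec:proof} we use the openness of $\mu$ to pass from orbits to their closures, which gives $\mu^{-1}(\sO^\dagger)=P\times\sO$. All four parts follow from this equality.

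Several ingredients come from earlier work. On representations, $\zeta(V)^{-1}$ is the matrix of Xu and Zhang \cite[\S4.1]{XZ} up to signs and the order of blocks, and our ordering of the vertices is theirs. For bipartite quivers, $\zeta$ is the map of \cite{KLR} in other coordinates. Both papers analyze their maps by rank conditions. Lemma~\ref{lem:smooth} is the usual contraction argument for transversal slices, as in \cite[\S6]{MS98}. The subquotients of Section~\ref{sec:orbits} are in the spirit of the functorial filtrations of Gelfand and Ponomarev \cite{GP68}. The division by an Euler class in Section~\ref{sec:proof} follows the ratio formulas of \cite{KMS,KKR}; see also \cite{Elk26}. What we add is the use of the factored form of $\zeta$ to reconstruct a representation together with its bilinear form, and the observation that degenerations then need no separate treatment.

\section{Symmetric quivers and symmetric varieties}\label{sec:setup}
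In this section we realize both sides of Theorem~\ref{thm:main} as spaces of self-adjoint operators on one vector space.

\subsection{Conventions}
Number the vertices of $Q$ from left to right as $1,\dots,m$, and put $\tau i=m+1-i$. That $Q$ is symmetric means that $i\to j$ is an arrow exactly when $\tau j\to\tau i$ is. That $\bd$ is symmetric means that $\bd(\tau i)=\bd(i)$. When $\epsilon=-1$, the dimension at a $\tau$-fixed vertex must also be even.

Let $E=E_1\oplus\dots\oplus E_m$ with $\dim E_i=\bd(i)$, and let $e_1,\dots,e_n$ be a basis running through $E_1,\dots,E_m$ in order. We write $E_{\le i}$ and $E_{\ge i}$ for the partial sums. Fix a bilinear form on $E$ which is \emph{$\epsilon$-symmetric}, meaning $\langle y,x\rangle=\epsilon\langle x,y\rangle$, and which has $\langle e_a,e_b\rangle\ne0$ exactly when $a+b=n+1$. Then $E_i$ is dual to $E_{\tau i}$ and orthogonal to every other $E_j$. The adjoint of $f\in\End(E)$ is defined by $\langle fx,y\rangle=\langle x,f^*y\rangle$. Viewing $\Hom(E_i,E_j)$ as a block of $\End(E)$, we have
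\[
\Hom(E_i,E_j)^*=\Hom(E_{\tau j},E_{\tau i}).
\]

\subsection{Symmetric representation varieties}\label{sec:srep}
The symmetric representation space and its base change group are
\[
\srep_Q^\epsilon(\bd)=\Big\{V\in\bigoplus_{i\to j}\Hom(E_i,E_j)\ \Big|\ V^*=V\Big\},\qquad
G(\bd)=\Big\{g\in\prod_iGL(E_i)\ \Big|\ g^*=g^{-1}\Big\},
\]
and the action is by conjugation. The torus $T(\bd)$ is the identity component of $T\cap G(\bd)$.

These agree with the definitions in \cite[\S2.3]{KLR}. Indeed, $V$ amounts to arbitrary maps over the arrows in the left half of $Q$, together with an $\epsilon$-symmetric form $\langle Vx,y\rangle$ at the tail of the middle arrow, if there is one. Likewise $g$ amounts to arbitrary automorphisms at the vertices $i<\tau i$, together with an isometry at the middle vertex, if there is one.

\subsection{Symmetric quotients as spaces of operators}
Let $G=GL(E)$ and $K=\{g\in G\mid g^*=g^{-1}\}$. The group $G$ acts on invertible self-adjoint operators by $g\cdot M=gMg^*$. The action is transitive, since all nondegenerate $\epsilon$-symmetric forms on $E$ are equivalent. The stabilizer of $1$ is $K$, and the orbit map has surjective differential $x\mapsto x+x^*$. We may therefore identify
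\[
G/K=\{M\in G\mid M^*=M\},
\]
an open subset of the vector space of self-adjoint operators.

\section{The symmetric Zelevinsky map in arbitrary orientation}\label{sec:zmap}
In this section we define $P$ and $\zeta$, and prove that $\zeta$ is transverse to all $P$-orbits.

\subsection{The parabolic subgroup and the map}
Put $c_j=j$ if there is an arrow $j-1\to j$, and $c_j=-j$ otherwise. Let $P\subseteq G$ be the stabilizer of the flag
\[
F_k=\bigoplus_{c_j\le k}E_j,\qquad k\in\ZZ.
\]
It contains $T$ and $G(\bd)$. Its Lie algebra $\fp$ is the sum of the blocks $\Hom(E_i,E_j)$ with $c_j\le c_i$. Hence
\begin{equation}\label{eq:complement}
\End(E)=(\fp+\fp^*)\oplus\fn,\qquad\text{where}\quad \fn=\bigoplus_{c_i<c_j,\ c_{\tau j}<c_{\tau i}}\Hom(E_i,E_j).
\end{equation}
For $i<j$, we have $c_i<c_j$ if and only if $j-1\to j$. By symmetry, $c_{\tau j}<c_{\tau i}$ if and only if $i\to i+1$. So $\fn=\fn_+\oplus\fn_-$, where
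\begin{equation}\label{eq:npm}
\fn_+=\bigoplus_{\substack{i<j\\ i\to i+1,\ j-1\to j}}\Hom(E_i,E_j),\qquad
\fn_-=\bigoplus_{\substack{i<j\\ i\leftarrow i+1,\ j-1\leftarrow j}}\Hom(E_j,E_i).
\end{equation}
Each summand is stable under $*$ and consists of nilpotent operators. Moreover
\begin{equation}\label{eq:zero}
\fn_+\fn_-=\fn_-\fn_+=0.
\end{equation}
Indeed, $\fn_-$ maps into the spaces $E_i$ with $i\leftarrow i+1$, which $\fn_+$ kills. Similarly, $\fn_+$ maps into the spaces $E_j$ with $j-1\to j$, which $\fn_-$ kills.

Let $N=\{V\in\fn\mid V^*=V\}$, and write $V=V_++V_-$ with $V_\pm\in\fn_\pm$. Then $\srep_Q^\epsilon(\bd)$ is the subspace of $N$ on which all blocks in \eqref{eq:npm} with $j>i+1$ vanish. For $V\in N$ the operators $V_+$ and $V_-$ are self-adjoint, nilpotent, and commute. So we can define the \emph{symmetric Zelevinsky map}
\[
\zeta\colon N\to G/K,\qquad \zeta(V)=(1-V_+)(1-V_-)^{-1}.
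\]
It is $G(\bd)$-equivariant, and \eqref{eq:zero} gives
\begin{equation}\label{eq:additive}
\zeta(V)=(1-V_-)^{-1}-V_+,\qquad \zeta(V)^{-1}=(1-V_+)^{-1}-V_-.
\end{equation}

\begin{example}\label{ex:A4}
For $Q=(1\leftarrow2\to3\leftarrow4)$ we have $c=(-1,-2,3,-4)$, so the flag adds the summands in the order $E_4,E_2,E_1,E_3$. With blocks in the order $E_1,\dots,E_4$, a point of $N$ and its image are
\[
V=\begin{bmatrix}0&a&0&z\\0&0&0&0\\0&b&0&a^*\\0&0&0&0\end{bmatrix},\qquad
\zeta(V)=\begin{bmatrix}1&a&0&z\\0&1&0&0\\0&-b&1&a^*\\0&0&0&1\end{bmatrix},
\]
where $b^*=b$ and $z^*=z$. The subspace $\srep_Q^\epsilon(\bd)$ is given by $z=0$.
\end{example}

\subsection{Transversality}
Let $\lambda(t)\in T(\bd)$ act on $E_i$ by the scalar $t^{c_i-c_{\tau i}}$. On a block $\Hom(E_i,E_j)$ of $\fn$, the one-parameter subgroup $\lambda$ has weight
\begin{equation}\label{eq:positive}
(c_j-c_i)+(c_{\tau i}-c_{\tau j})>0.
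\end{equation}

\begin{lemma}\label{lem:smooth}
The morphism $\mu\colon P\times N\to G/K$ given by $\mu(p,V)=p\cdot\zeta(V)$ is smooth.
\end{lemma}
\begin{proof}
The differential of $\mu$ at $(1,0)$ is $(x,V)\mapsto x+x^*-V_++V_-$. Its image is $\{x+x^*\mid x\in\fp\}+N$. By \eqref{eq:complement}, a self-adjoint operator $f$ can be written as $x+y^*+z$ with $x,y\in\fp$ and $z\in\fn$. Then
\[
2f=f+f^*=(x+y)+(x+y)^*+(z+z^*)
\]
lies in this image. Since its source and target are smooth, $\mu$ is smooth at $(1,0)$.

The map $\mu$ is equivariant for $P$ acting by left translation on the first factor, and for $G(\bd)$ acting by conjugation on both factors. Its smooth locus is therefore $P\times N^\circ$ for some open $G(\bd)$-stable neighborhood $N^\circ$ of $0$. By \eqref{eq:positive}, $\lambda$ contracts $N$ to $0$, so $N^\circ=N$.
\end{proof}

\section{Identifying symmetric quiver orbits with \texorpdfstring{$P$}{P}-orbits}\label{sec:orbits}
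In this section we prove the key fact behind the main theorem.

\begin{proposition}\label{prop:orbits}
Let $V\in\srep_Q^\epsilon(\bd)$ and $W\in N$. Then $\zeta(W)\in P\cdot\zeta(V)$ if and only if $W\in G(\bd)\cdot V$.
\end{proposition}

\subsection{Subquotients}
To each vertex $i$ we attach two members of the flag and two members of the perpendicular flag:
\begin{equation}\label{eq:LH}
\begin{aligned}
L_i&:=F_{-i-1}=\bigoplus_{j>i,\ j-1\leftarrow j}E_j,\qquad & H_i&:=F_i=E_{\le i}\oplus L_i,\\
L_i'&:=H_{\tau i}^\perp=\bigoplus_{k<i,\ k\to k+1}E_k,\qquad & H_i'&:=L_{\tau i}^\perp=L_i'\oplus E_{\ge i}.
\end{aligned}
\end{equation}
Call $M\in G/K$ \emph{admissible} if $ML_i'\subseteq H_i$ and $L_i\subseteq MH_i'$ for all $i$. For such $M$ we can form
\[
R_i(M)=\frac{H_i\cap MH_i'}{L_i+ML_i'}.
\]
These spaces come with natural maps and pairings.

For an arrow $i\to j$, in either direction, each of the four spaces \eqref{eq:LH} at $i$ is contained in the corresponding space at $j$. So inclusion induces a map $R_i(M)\to R_j(M)$, and $R(M)$ is a representation of $Q$.

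The $\epsilon$-symmetric form $\beta_M(x,y)=\langle x,M^{-1}y\rangle$ satisfies
\[
\beta_M(H_i,ML'_{\tau i})=\langle H_i,H_i^\perp\rangle=0,\qquad
\beta_M(MH_i',L_{\tau i})=\langle L_{\tau i}^\perp,L_{\tau i}\rangle=0
\]
for all $i$. So it induces pairings $R_i(M)\times R_{\tau i}(M)\to\kk$.

\begin{lemma}\label{lem:invariance}
If $M$ is admissible and $p\in P$, then $p\cdot M$ is admissible, and $p$ induces an isomorphism of representations $R(M)\to R(p\cdot M)$ which preserves the pairings.
\end{lemma}
\begin{proof}
The operator $p$ preserves every $L_i$ and $H_i$, so $p^*$ preserves every $L_i'$ and $H_i'$. Thus $p$ carries $L_i$, $H_i$, $ML_i'$, $MH_i'$ onto the corresponding four spaces for $pMp^*$. Also $\beta_{pMp^*}(px,py)=\beta_M(x,y)$.
\end{proof}

\subsection{Recovering a symmetric representation}
We now apply this construction to the image of $\zeta$.

\begin{lemma}\label{lem:admissible}
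For $V\in N$, the operator $M=\zeta(V)$ is admissible if and only if $V\in\srep_Q^\epsilon(\bd)$.
\end{lemma}
\begin{proof}
We have $L_i'\subseteq E_{\le i}\subseteq H_i$, and $(1-V_-)^{-1}$ preserves $E_{\le i}$. So by \eqref{eq:additive}, the condition $ML_i'\subseteq H_i$ is equivalent to $V_+L_i'\subseteq H_i$. By \eqref{eq:npm} and \eqref{eq:LH}, this says that every block $E_k\to E_j$ of $V_+$ with $k<i<j$ is zero.

Likewise $L_i\subseteq E_{\ge i}\subseteq H_i'$, and $(1-V_+)^{-1}$ preserves $E_{\ge i}$. So $M^{-1}L_i\subseteq H_i'$ is equivalent to $V_-L_i\subseteq H_i'$. This says that every block $E_j\to E_k$ of $V_-$ with $k<i<j$ is zero.

As $i$ varies, these are the equations of $\srep_Q^\epsilon(\bd)$ in $N$.
\end{proof}

\begin{lemma}\label{lem:recover}
Let $V\in\srep_Q^\epsilon(\bd)$ and $M=\zeta(V)$. Then $u=(1-V_-)^{-1}$ induces isomorphisms $E_i\to R_i(M)$. They identify the representation $V$ with $R(M)$, and the pairings $\langle\ ,\ \rangle$ with those induced by $\beta_M$.
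\end{lemma}
\begin{proof}
\emph{The spaces.} Put $U=(1-V_-)L_i$ and $U'=(1-V_+)L_i'$. Since $V_\pm$ maps each $E_j$ into $E_{j\pm1}$, we have $U\subseteq E_{\ge i}$ and $U'\subseteq E_{\le i}$. Using $(1-V_-)M=1-V_+$, and then the modular law twice, we get
\[
(1-V_-)(H_i\cap MH_i')=(E_{\le i}\oplus U)\cap(U'\oplus E_{\ge i})=U\oplus U'\oplus E_i.
\]
Applying $u$ gives $H_i\cap MH_i'=L_i\oplus ML_i'\oplus uE_i$. So $E_i\to R_i(M)$ is well defined and bijective.

\emph{The maps.} Let $x\in E_i$. If $i\to i+1$ is an arrow, then $E_i\subseteq L'_{i+1}$, so
\[
ux-uV_+x=Mx\in ML'_{i+1}.
\]
Thus $ux$ and $uV_+x$ have the same class in $R_{i+1}(M)$. If $i-1\leftarrow i$ is an arrow, then $E_i\subseteq L_{i-1}$, so
\[
ux-uV_-x=x\in L_{i-1}.
\]
Thus $ux$ and $uV_-x$ have the same class in $R_{i-1}(M)$.

\emph{The pairings.} By \eqref{eq:zero},
\[
u^*M^{-1}u=(1-V_+)^{-1}(1-V_-)^{-1}=1+\sum_{k\ge1}(V_+^k+V_-^k).
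\]
Let $x\in E_i$ and $y\in E_{\tau i}$. For $k\geq1$ the vectors $V_\pm^ky$ have no component in $E_{\tau i}$, so they are orthogonal to $x$. Hence $\beta_M(ux,uy)=\langle x,y\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orbits}]
The ``if'' direction holds because $\zeta$ is equivariant and $G(\bd)\subseteq P$. Conversely, suppose that $\zeta(W)=p\cdot\zeta(V)$. By Lemmas~\ref{lem:invariance} and~\ref{lem:admissible}, $\zeta(W)$ is admissible and $W\in\srep_Q^\epsilon(\bd)$. Lemmas~\ref{lem:invariance} and~\ref{lem:recover} then give isomorphisms
\[
V\simeq R(\zeta(V))\simeq R(\zeta(W))\simeq W
\]
which preserve the pairings. Their composite is an element $g\in G(\bd)$ with $gVg^{-1}=W$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
In this section we deduce Theorem~\ref{thm:main} from Lemma~\ref{lem:smooth} and Proposition~\ref{prop:orbits}.

We treat $K$-theory and Chow groups together. For a torus $S$ with character lattice $\Lambda$, let $h_S$ denote either $K_S$ or $A_S$. For an $S$-stable closed subscheme $Z$, let $[Z]$ denote the class of its structure sheaf or its fundamental cycle, respectively. We use the following standard facts \cite{Tho87}, \cite[Ch.~5]{CG}, \cite{EG98}.
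\begin{enumerate}[(F1)]
\item Equivariant morphisms $f$ of smooth $S$-varieties have functorial pullbacks $f^*$ on $h_S$. If $f$ is flat, then $f^*[Z]=[f^{-1}Z]$, with the scheme-theoretic preimage. Restriction to a subtorus sends $[Z]$ to $[Z]$.
\item For a representation $Y$ of $S$, pullback from a point identifies $K_S(Y)$ with the group ring $\ZZ[\Lambda]$, and $A_S(Y)$ with the polynomial ring $\Sym_\ZZ(\Lambda)$.
\item Pushforward along the inclusion of a subrepresentation $Y'\subseteq Y$ sends $[Z]$ to $[Z]$. Under (F2) it is multiplication by the Euler class, which is $\prod(1-e^{-\chi})$ in $K$-theory and $\prod\chi$ in Chow groups. Here $\chi$ runs over the weights of $Y/Y'$, with multiplicity.
\end{enumerate}

\begin{lemma}\label{lem:split}
Let $\iota\colon\srep_Q^\epsilon(\bd)\hookrightarrow N$ be the inclusion. With coefficients as in Theorem~\ref{thm:main}, the group homomorphism $\iota_*\colon h_{T(\bd)}(\srep_Q^\epsilon(\bd))\to h_{T(\bd)}(N)$ has a left inverse.
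\end{lemma}
\begin{proof}
By (F3), it suffices to find a left inverse to multiplication by each factor of the Euler class. Let $\chi$ be a weight of $N$. It is nonzero by \eqref{eq:positive}. So multiplication by $1-e^{-\chi}$ on the domain $\ZZ[\Lambda]$ is injective. Its cokernel $\ZZ[\Lambda/\ZZ\chi]$ is a free abelian group, so it splits.

For Chow groups, let $w_a$ be the weight of $e_a$. Then $w_{n+1-a}=-w_a$, and $w_1,\dots,w_{\lfloor n/2\rfloor}$ is a basis of $\Lambda$. The self-adjoint operators form the representation $\Sym^2E$ if $\epsilon=1$, and $\bigwedge^2E$ if $\epsilon=-1$. Hence $\chi=w_a+w_b$, where $a=b$ is possible only if $\epsilon=1$. Being nonzero, $\chi$ is primitive if $a\ne b$, and twice a primitive element if $a=b$. So $\chi$ is a primitive element $\chi_0\in\Lambda$ times a unit of the coefficient ring. Multiplication by $\chi_0$ on $\Sym_\ZZ(\Lambda)$ is injective with free cokernel $\Sym_\ZZ(\Lambda/\ZZ\chi_0)$, so it also splits.
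\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any $G(\bd)$-stable closed subvariety $\sO\subseteq\srep_Q^\epsilon(\bd)$, including the whole space, define
\[
\sO^\dagger=\ol{P\cdot\zeta(\sO)}\subseteq G/K.
\]
If $\sO=\ol{G(\bd)\cdot V}$, then $\sO^\dagger=\ol{P\cdot\zeta(V)}$ is a $P$-orbit closure.

Proposition~\ref{prop:orbits} gives $\mu^{-1}(P\cdot\zeta(\sO))=P\times\sO$ as sets. By Lemma~\ref{lem:smooth} the map $\mu$ is open, so taking preimages under $\mu$ commutes with taking closures. Therefore
\begin{equation}\label{eq:key}
\mu^{-1}(\sO^\dagger)=P\times\sO.
\end{equation}
This holds as schemes: the left side is smooth over the reduced scheme $\sO^\dagger$, hence reduced.

(i) By \eqref{eq:key} we have $\zeta^{-1}(\sO^\dagger)=\sO$. So $\sO_1^\dagger\subseteq\sO_2^\dagger$ implies $\sO_1\subseteq\sO_2$. The converse is clear from the definition.

(ii) By \eqref{eq:key}, the restriction $P\times\sO\to\sO^\dagger$ of $\mu$ is a base change of $\mu$, so it is smooth. We take $\varphi$ to be this map for $\sO=\srep_Q^\epsilon(\bd)$. The projection $P\times\sO\to\sO$ is smooth too, so $(\sO,V)$ and $(\sO^\dagger,\zeta(V))$ are smoothly equivalent for every $V\in\sO$.

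(iii) and (iv). Let $\pi\colon P\times N\to N$ be the projection, with section $\sigma(V)=(1,V)$. The maps $\mu$, $\pi$, $\sigma$ are equivariant when $T(\bd)$ acts on both factors of $P\times N$ by conjugation. As $\mu$ and $\pi$ are flat, \eqref{eq:key} gives
\[
\mu^*[\sO^\dagger]=[P\times\sO]=\pi^*\iota_*[\sO].
\]
Apply $\sigma^*$, and use $\mu\sigma=\zeta$ and $\pi\sigma=\mathrm{id}_N$, to obtain
\begin{equation}\label{eq:ratio}
\zeta^*[\sO^\dagger]=\iota_*[\sO]\qquad\text{in }h_{T(\bd)}(N).
\end{equation}
The required homomorphism is restriction from $T$ to $T(\bd)$, followed by $\zeta^*$, followed by a left inverse of $\iota_*$ from Lemma~\ref{lem:split}.
\end{proof}

\begin{remark}
The left inverse involves a choice, but \eqref{eq:ratio} does not. It expresses $[\sO]$ as $\zeta^*[\sO^\dagger]$ divided by the Euler class of $N/\srep_Q^\epsilon(\bd)$, and it holds over $\ZZ$ for both signs. The homomorphisms described in \cite[\S7]{KLR} are composites of pullbacks, and this division has to be added to them. Indeed, a pullback preserves rank in $K$-theory and codimension in Chow groups. So it cannot send $[\srep_Q^\epsilon(\bd)^\dagger]$ to $1$ unless $\srep_Q^\epsilon(\bd)^\dagger=G/K$.
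\end{remark}

\section{Integral Chow groups in the orthogonal case}
In this section we show that the coefficients in Theorem~\ref{thm:main}(iv) cannot be improved. Powers of $2$ are a familiar feature of orthogonal orbit classes \cite{Bri01,WY17}, and we prove directly the divisibility that we need.

\begin{proposition}\label{prop:two}
Let $Q$ be as in Example~\ref{ex:A4}, with $\epsilon=1$ and $\bd=(1,1,1,1)$. Let $G/K=GL(n)/O(n)$ for any $n$, and let $P\subseteq G$ be any parabolic subgroup. Let $\sO\mapsto\sO^\dagger$ be any injection from $G(\bd)$-orbit closures to $T$-stable $P$-orbit closures. Then no homomorphism of integral Chow groups $A_T(G/K)\to A_{T(\bd)}(\srep_Q^\epsilon(\bd))$ takes $[\sO^\dagger]$ to $[\sO]$ for all $\sO$.
\end{proposition}
\begin{proof}
We first show that $[Z]\in2A_T(G/K)$ for every closed subvariety $Z\ne G/K$ stable under $T$ and $P$. Enlarging $P$ to the stabilizer of $Z$, we may assume that $T\subseteq P$. View $G/K$ as the invertible symmetric matrices, with $g\cdot M=gMg^t$. The Lie algebra $\fp$ contains each matrix unit or its transpose, so $x\mapsto x+x^t$ maps $\fp$ onto the symmetric matrices. Thus the $P$-orbit of the identity matrix $I$ is dense, and $Z$ is disjoint from the set $D=T\cdot I$ of invertible diagonal matrices.

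Since $G/K$ is open in a representation of $T$, the class $[Z]$ is the image of a polynomial $f\in A_T(\mathrm{pt})=\ZZ[x_1,\dots,x_n]$. This polynomial restricts to zero on $D$. Now $D$ is the complement of the coordinate hyperplanes in a representation with weights $2x_1,\dots,2x_n$. So the localization sequence and (F3) give
\[
A_T(D)=\ZZ[x_1,\dots,x_n]/(2x_1,\dots,2x_n).
\]
Hence $f$ is divisible by $2$, and so is $[Z]$.

On the quiver side, $\srep_Q^\epsilon(\bd)$ is a plane on which $G(\bd)=T(\bd)$ acts with weights $w_1-w_2$ and $-2w_2$. In the notation of Example~\ref{ex:A4}, the plane and the line $a=0$ are orbit closures, with classes $1$ and $w_1-w_2$. Neither class is divisible by $2$ in $\ZZ[w_1,w_2]$. By injectivity, at least one of these two orbit closures has $\sO^\dagger\ne G/K$. For that one, $[\sO^\dagger]$ is divisible by $2$ and cannot map to $[\sO]$.
\end{proof}

\end{document}
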